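\documentclass{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}

\newcommand{\ms}{\medskip}
\newcommand{\noi}{\noindent}
\newcommand{\q}{{\cal Q}}
\newcommand{\uu}{{\cal U}}
\newcommand{\A}{{\cal A}}
\newcommand{\jj}{{\cal J}}
\newcommand{\R}{{\bf R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\done}{\hfill $\Box$}
\newcommand{\ldone}{\hfill $\bigtriangledown$}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}

\begin{document}

\title{The Groenewold--Van Hove obstruction for $\R^{2n}$\\ and positivity of the energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Groenewold--Van Hove theorem with no irreducibility hypothesis. If the polynomials on $\R^{2n}$ are represented according to Dirac's rule, and the harmonic oscillator has one nonzero semianalytic vector, then the oscillator is unbounded below. This contains Gotay's Strong No-Go Theorem. We then determine exactly which polynomials can be bounded below when the quadratic observables are integrable. No Hamiltonian of degree one, two or three in the momenta can be, while some of degree four can. Finally, we show that Gotay's theorem is false without its analytic vector axiom.
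\end{abstract}

\section{Introduction}

Groenewold \cite{Gr} and Van Hove \cite{vH} discovered that Dirac's rule, which turns Poisson brackets into commutators, cannot hold for all polynomials on $\R^{2n}$ if the positions and momenta act irreducibly. Gotay's Strong No-Go Theorem \cite[Thm.~4]{Go} establishes this with an analytic vector assumption on the positions and momenta alone. Finitely many copies of the Schr\"odinger representation do no better than one \cite{AM,Ch}. With infinitely many copies the rule can be satisfied, as Van Hove's prequantization shows, and these theorems then say nothing.

Two questions remain. First, in prequantization the spectrum of the harmonic oscillator consists of all the integers. Is this loss of positivity a defect of one example, or is it forced by Dirac's rule? Second, is the analytic vector assumption needed?

In this paper we answer both. Theorem~\ref{thm:main} shows that Dirac's rule makes the oscillator unbounded below, whatever the multiplicity, as soon as the oscillator has a single semianalytic vector or its flow is implemented. The Strong No-Go Theorem and its finite multiplicity version follow (Corollary~\ref{cor:gotay}). One might then expect that no nonconstant polynomial is semibounded when the quadratic observables are integrable. This is false, and Theorem~\ref{thm:crit} gives the exact answer: a polynomial can be bounded below if and only if it degenerates, under affine canonical transformations, neither to $-1$ nor to the square of a coordinate. As for the second question, Theorem~\ref{thm:ab} gives a representation of all of $C^\infty(\R^{2n})$ satisfying every axiom of \cite{Go} except the one on analytic vectors.

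The closest earlier result on positivity known to us is the triviality of the unitary highest weight representations of $w_{1+\infty}$, a Poisson algebra on the cylinder \cite{w}. Positive energy representations are also known to be trivial for ${\rm Diff}_+(S^1)$ without central extension \cite{Ne}, and for identity components of groups of compactly supported diffeomorphisms in dimension at least two \cite{JN}. We borrow from these papers the use of Gram matrices and of invariant cones. Their results do not apply to the polynomials on $\R^{2n}$, which include no functions of compact support and are graded differently from $w_{1+\infty}$. Other borrowed ideas are credited where they are used.

\section{Background}

We take $\hbar=1$, and inner products are linear in the second argument. Let $P$ be the Lie algebra of real polynomials on $\R^{2n}$, with
\[
\{f,g\}=\sum_{k=1}^n\left(\frac{\partial f}{\partial p_k}\frac{\partial g}{\partial q^k}-\frac{\partial f}{\partial q^k}\frac{\partial g}{\partial p_k}\right).
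\]
As in \cite{Go}, $P^k$ and $P_k$ denote the polynomials of degree at most $k$ and the forms of degree $k$. The Hamiltonian vector field of $f$ is $X_f=\{f,\cdot\}$, and $\phi^f_t$ is its flow.

\begin{defn}
A {\rm Dirac map} on $P$, or on $C^\infty(\R^{2n})$, is a linear map $\q$ into the symmetric operators preserving a dense subspace $D$ of a nonzero separable Hilbert space, such that
\begin{enumerate}
\item[{\rm (Q1)}] $\q(\{f,g\})=i[\q(f),\q(g)]$, and
\item[{\rm (Q2)}] $\q(1)=I$.
\end{enumerate}
It is a {\rm quantization} if in addition
\begin{enumerate}
\item[{\rm (Q3)}] $\q(f)$ is essentially self-adjoint {\rm (}e.s.a.{\rm )} whenever $X_f$ is complete,
\item[{\rm (Q4)}] only scalars commute with the unitary groups generated by the $\q(q^i)$ and $\q(p_i)$, and
\item[{\rm (Q5)}] the vectors in $D$ which are analytic for each $\q(q^i)$ and each $\q(p_i)$ are dense.
\end{enumerate}
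\end{defn}

The Strong No-Go Theorem says that $P$ has no quantization. We extend Dirac maps complex linearly, and operator inequalities refer to quadratic forms on $D$.

A vector $\psi\in D$ is \emph{analytic} for $A$ if $\|A^j\psi\|\le C^{j+1}j!$ for some $C$ and all $j$. It is \emph{semianalytic} if only $\|A^j\psi\|\le C^{j+1}(2j)!$; see \cite[\S X.6]{RS}.

\begin{defn}
A Dirac map on $P$ is {\rm integrable along} $f\in P^2$ if $\q(f)$ is e.s.a., the unitary group $U_t$ which it generates preserves $D$, and
\[
U_t\q(g)U_{-t}=\q(g\circ\phi^f_t)\qquad\mbox{for all } g\in P.
\]
It is {\rm $P^r$-integrable} $(r=1,2)$ if this holds for every $f\in P^r$.
\end{defn}

\noi Van Hove's prequantization on the Schwartz space is $P^2$-integrable.

Put $z_i=(q^i-ip_i)/\sqrt2$ and $H_i=z_i\bar z_i$. In one degree of freedom, (Q1) reads
\begin{equation}\label{eq:comm}
[\q(z^a\bar z^b),\q(z^c\bar z^d)]=(bc-ad)\,\q(z^{a+c-1}\bar z^{b+d-1}).
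\end{equation}
By an \emph{oscillator} we mean $H=\sum_i\omega_iH_i$, where $\omega_1>0$ and all $\omega_i\ge0$. Every positive definite quadratic form is an oscillator in suitable linear canonical coordinates.

\section{The Positive Energy No-Go Theorem}

\begin{thm}[Positive Energy No-Go Theorem]\label{thm:main}
Let $\q$ be a Dirac map on $P$ and let $H$ be an oscillator. Suppose that either
\begin{enumerate}
\item[{\rm (a)}] $D$ contains a nonzero semianalytic vector for $\q(H)$, or
\item[{\rm (b)}] $\q$ is integrable along $H$.
\end{enumerate}
Then $\q(H)$ is bounded neither below nor above.
\end{thm}

The proof rests on two lemmas. The first excludes ground states, and the second produces them.

\begin{lem}\label{lem:ground}
Let $n=1$, $H=z\bar z$, and let $\q$ be a Dirac map on $P$. Suppose that a subspace $V_0\subset D$ is invariant under every $\q(H^k)$ and is annihilated by every $\q(z^a\bar z^b)$ with $a<b$. If $\q(H)$ is bounded on $V_0$, then $V_0=0$.
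\end{lem}

\noi{\it Proof.} For $j\ge0$ set
\[
e_j=\q(z^2H^j),\qquad t_j=2(j+2)\q(H^{j+1}),\qquad \gamma_j=4(j+1)(j+2).
\]
The $t_j$ are symmetric and commute, and $e_j^*=\q(\bar z^2H^j)$ annihilates $V_0$. By (\ref{eq:comm}),
\[
[e_j^*,e_k]=t_{j+k},\qquad [t_j,e_k]=\gamma_je_{j+k}.
\]
Thus $\la e_iy,e_jy'\ra=\la y,t_{i+j}y'\ra$ for $y,y'\in V_0$. Hence $t_{2j}\ge0$ on $V_0$, and
\begin{equation}\label{eq:cs}
|\la y,t_{i+j}y'\ra|^2\le\la y,t_{2i}y\ra\,\la y',t_{2j}y'\ra .
\end{equation}
Choose $c$ with $0\le t_0\le c$ on $V_0$. Taking $i=0$ and $y=t_jy'$ in (\ref{eq:cs}) gives
\begin{equation}\label{eq:ks}
\|t_jy'\|^2\le c\,\la y',t_{2j}y'\ra .
\end{equation}

Fix $v\in V_0$ and an integer $a\ge1$, and put $\sigma=\la v,t_{4a}v\ra\ge0$. We claim that
\begin{equation}\label{eq:three}
\|t_{2a}v\|^2\le c\sigma,\qquad |\la t_av,t_{3a}v\ra|\le c\sigma,\qquad \la t_0v,t_{4a}v\ra\le c\sigma .
\end{equation}
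The first inequality is (\ref{eq:ks}). For the second, let $y=t_av$ and $\beta=\la y,t_{2a}y\ra$. By (\ref{eq:ks}),
\[
\beta=\la t_ay,t_{2a}v\ra\le(c\beta)^{1/2}(c\sigma)^{1/2},
\]
so $\beta\le c^2\sigma$. Then (\ref{eq:cs}) gives $|\la y,t_{3a}v\ra|\le(\beta\sigma)^{1/2}\le c\sigma$. For the third, approximate $c-x$ uniformly on $[0,c]$ by squares of real polynomials $R$, and note that $\la R(t_0)^2v,t_{4a}v\ra=\la R(t_0)v,t_{4a}R(t_0)v\ra\ge0$.

The commutation relations give
\[
e_i^*e_ke_lv=\gamma_{i+k}e_{i+k+l}v+e_lt_{i+k}v+e_kt_{i+l}v,
\]
and therefore
\[
\la e_ie_jv,e_ke_lv\ra=\gamma_{i+k}\la v,t_{i+j+k+l}v\ra+\la t_{j+l}v,t_{i+k}v\ra+\la t_{j+k}v,t_{i+l}v\ra .
\]
Apply this to $u=e_ae_av-3e_0e_{2a}v$. Using (\ref{eq:three}), we obtain
\begin{align*}
\|u\|^2&=(\gamma_{2a}-6\gamma_a+9\gamma_0)\sigma+11\|t_{2a}v\|^2-12\la t_av,t_{3a}v\ra+9\la t_0v,t_{4a}v\ra\\
&\le(-8a^2-48a+32+32c)\,\sigma .
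\end{align*}
For large $a$ this forces $\sigma=0$. With $m=4a+2$ we then have
\[
\|\q(z^m)v\|^2=m^2\la v,\q(H^{m-1})v\ra=0 .
\]
Since $\q(\bar z)v=0$, equation (\ref{eq:comm}) and (Q2) yield $m!\,v=\q(\bar z)^m\q(z^m)v=0$. \ldone

\begin{lem}\label{lem:gns}
Under either hypothesis of Theorem~\ref{thm:main}, suppose that $N=\pm\q(H)$ satisfies $N\ge E_0$. Then there is a Dirac map $\q'$ on $P$ whose domain is spanned by eigenvectors of $\pm\q'(H)$ with eigenvalues at least $E_0$.
\end{lem}

\noi{\it Proof.} Let $\A$ be the $*$-algebra of operators on $D$ generated by $\q(P)$. It has countable dimension. By (\ref{eq:comm}) it is the direct sum of the spaces
\[
\A_\kappa=\{u:[N,u]=\kappa u\},\qquad\kappa\in\R.
\]
Let $E$ be the spectral measure of the Friedrichs extension of $N$. Fix $0\ne\psi\in D$, semianalytic in case (a). For $y\in\A_0$ define the complex measure $m_y(B)=\la E(B)\psi,y\psi\ra$. We claim that
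\begin{equation}\label{eq:shift}
m_{u^*u}(B)=\|E(B+\kappa)u\psi\|^2\qquad(u\in\A_\kappa).
\end{equation}

In case (b) we have $ue^{-itN}=e^{-it(N-\kappa)}u$ on $D$. So the two measures in (\ref{eq:shift}) have the same Fourier transform.

In case (a), the relation $uN^j=(N-\kappa)^ju$ shows that they have the same moments. Both live on a half-line $[-R,\infty)$, and
\[
\int(x+R)^j\,d|m_{u^*u}|\le\|(N+R)^j\psi\|\,\|u^*u\psi\|\le C^{j+1}(2j)! .
\]
The measure on the right of (\ref{eq:shift}) is positive, so it obeys the same bound. If $m$ is the difference of the two, then $\int\cos(t\sqrt{x+R})\,dm(x)$ is analytic in a strip about the real $t$-axis, and all its derivatives vanish at $0$. It therefore vanishes identically, and $m=0$. This proves (\ref{eq:shift}).

Each $m_y$ is absolutely continuous with respect to $m_I$. Define $\tau_x(y)=(dm_y/dm_I)(x)$ on a basis of $\A_0$, extend linearly, and let $\tau_x$ vanish on the other $\A_\kappa$. For $m_I$-almost every $x$, we have $\tau_x(I)=1$ and $\tau_x(Ny)=x\tau_x(y)$ for all $y\in\A_0$. Moreover, by (\ref{eq:shift}), for all $\kappa$ and $u\in\A_\kappa$,
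\[
\tau_x(u^*u)\ge0,\quad\mbox{with equality if } x+\kappa<E_0 .
\]
One null set suffices here: treat the rational combinations of basis elements first, and then use continuity on finite-dimensional subspaces.

Fix such an $x$. Then $\tau_x$ is a state on $\A$. In its GNS representation $N$ acts on the image of $\A_\kappa$ as the scalar $x+\kappa$, and this image is zero when $x+\kappa<E_0$. \ldone

\ms

\noi{\it Proof of Theorem~\ref{thm:main}.} Suppose that $\q(H)$ is semibounded. By Lemma~\ref{lem:gns} we may assume that $D$ is spanned by its eigenvectors.

The operator $\q(z_1)$ raises eigenvalues by $\omega_1$. It is injective, because $\|\q(z_1)v\|^2=\|\q(\bar z_1)v\|^2+\|v\|^2$. So the eigenvalues are not bounded above, and must be bounded below.

Choose an eigenvalue $E_1$ which exceeds their infimum by less than the smallest positive $\omega_i$, and let $V_0$ be its eigenspace. Whenever $\omega_i>0$, the operators $\q(H_i^k)$ preserve $V_0$, and the $\q(z_i^a\bar z_i^b)$ with $a<b$ annihilate it. For these $i$ and $v\in V_0$ we have $4\la v,\q(H_i)v\ra=\|\q(z_i^2)v\|^2\ge0$. Hence $0\le\q(H_1)\le E_1/\omega_1$ on $V_0$. Lemma~\ref{lem:ground}, applied to the polynomials in $q^1,p_1$, gives $V_0=0$, a contradiction. \done

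\ms

We now recover the Strong No-Go Theorem, in a stronger form. The rule $\q(f^2)=\q(f)^2$ for linear $f$ cannot hold even up to a bounded error.

\begin{cor}\label{cor:gotay}
If a Dirac map on $P$ satisfies {\rm (Q5)}, then
\[
\Delta=\q(H_1)-{\textstyle\frac12}\big(\q(q^1)^2+\q(p_1)^2\big)
\]
is unbounded. Consequently $\q(P^1)$ integrates to an infinite multiple of the Schr\"odinger representation. In particular, $P$ has no quantization.
\end{cor}

\noi{\it Proof.} Write $x=\q(q^1)$ and $y=\q(p_1)$, and let $\psi\ne0$ be analytic for both. Put a word of length $m$ in $x,y$ into normal order. The terms $x^ay^b$ with $a+b=m-2k$ have coefficients of total modulus at most $m!/(2^kk!(m-2k)!)$. Also
\[
|\la\psi,x^ay^b\psi\ra|\le\|x^a\psi\|\,\|y^b\psi\|\le C^{m+2}(m-2k)!.
\]
So the expectation of the word is at most $2C^{m+2}m!$ in modulus. Taking $m=4j$ bounds $\|(x^2+y^2)^j\psi\|^2$, and shows that $\psi$ is semianalytic for $x^2+y^2$.

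By (Q1), $\Delta$ commutes with $\q(P^1)$ on $D$. If $\Delta$ were bounded, then $\psi$ would be semianalytic for $\q(H_1)$, and $\q(H_1)\ge-\|\Delta\|$. This contradicts Theorem~\ref{thm:main}.

For the rest we use two facts from \cite{Go}, neither of which depends on irreducibility. By (Q5), $\q(P^1)$ integrates to a multiple of the Schr\"odinger representation \cite[\S2]{Go}. The closure of the restriction of $\Delta$ to the vectors in (Q5) commutes with this group representation \cite[proof of Prop.~3]{Go}. If the multiplicity were finite, that closure would be affiliated with a matrix algebra, and so would be bounded. The symmetric operator $\Delta$ would then be bounded too. \done

\section{Semibounded Polynomials}

We turn to arbitrary Hamiltonians. Let $\Gamma_1$ be the group of translations of $\R^{2n}$, and $\Gamma_2$ the group of affine canonical transformations. Limits of polynomials of bounded degree are taken coefficientwise.

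\begin{defn}
A polynomial $f$ {\rm degenerates} to $h$ if $h=\lim_j\varepsilon_j\,f\circ\gamma_j$ for some $\gamma_j\in\Gamma_2$ and some positive $\varepsilon_j\to0$.
\end{defn}

\begin{thm}\label{thm:crit}
For $f\in P$ the following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] There is a $P^2$-integrable Dirac map on $P$ with $\q(f)$ bounded below.
\item[{\rm (ii)}] $f$ degenerates neither to $-1$ nor to $(q^1)^2$.
\end{enumerate}
\end{thm}

For $r=1,2$, let $\Sigma_r(f)$ be the closure of $\{c\,f\circ\gamma:c\ge0,\ \gamma\in\Gamma_r\}$. Call $f$ \emph{$r$-admissible} if every nonzero element of $\Sigma_r(f)$ has nonnegative leading form, and has degree either $0$ or greater than $r$. Such degrees are necessarily even. The existence half of the theorem comes from the next result, which is proved in \S5.

\begin{prop}\label{prop:exist}
If $f\ne0$ is $r$-admissible, there is a $P^r$-integrable Dirac map on $P$ with $\q(f)\ge0$.
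\end{prop}

\begin{lem}\label{lem:cone}
If $f$ satisfies {\rm (ii)}, then $f+C$ is $2$-admissible for all large $C$.
\end{lem}

\noi{\it Proof.} Let $h$ be $-1$ or $(q^1)^2$, and suppose that $c_j(f+C)\circ\gamma_j\to h$. By (ii) no subsequence of $(c_j)$ tends to $0$. So we may assume that $1/c_j\to b\ge0$, and then $f\circ\gamma_j\to bh-C$. Contracting $q^1$ if necessary, we find a constant $\le-C$ in the closure of the orbit $f\circ\Gamma_2$. If this happened for arbitrarily large $C$, then $f$ would degenerate to $-1$. Thus for large $C$ the closed invariant cone $\Sigma=\Sigma_2(f+C)$ contains neither $-1$ nor $(q^1)^2$.

Let $0\ne h\in\Sigma$ have leading form $h_j$. For $v\in\R^{2n}$, the constant $h_j(v)=\lim_{t\to\infty}t^{-j}h(\cdot+tv)$ lies in $\Sigma$. Hence $h_j\ge0$ and $j$ is even. If $j=2$, a linear canonical transformation makes the coefficient of $(q^1)^2$ positive. Substitute $(tq^1,p_1/t)$ for $(q^1,p_1)$, divide by $t^2$, and let $t\to\infty$. This gives $(q^1)^2\in\Sigma$, which was excluded. \ldone

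\ms

\noi{\it Proof of Theorem~\ref{thm:crit}.} Lemma~\ref{lem:cone} and Proposition~\ref{prop:exist} show that (ii) implies (i).

Conversely, let $\q$ be $P^2$-integrable with $\q(f)\ge-C$. The flows of $P^2$ generate $\Gamma_2$, so $\q(f\circ\gamma)\ge-C$ for all $\gamma\in\Gamma_2$. It follows that $\q(h)\ge0$ whenever $f$ degenerates to $h$. By (Q2), $h\ne-1$. If $h=(q^1)^2$, then $f$ also degenerates to $p_1^2$, so $\q(H_1)\ge0$. This contradicts Theorem~\ref{thm:main}. \done

\begin{cor}\label{cor:ex}
{\rm (a)} If $f$ has degree $1$, $2$ or $3$ in the momenta, then $\q(f)$ is bounded neither below nor above for any $P^2$-integrable Dirac map. This applies to $|p|^2/2+V(q)$ for every polynomial $V$.

{\rm (b)} If the leading form of $f$ is positive definite of degree at least $4$, then $\q(f)$ is bounded below for some $P^2$-integrable Dirac map.

{\rm (c)} If $f$ is bounded below as a function, then $\q(f)$ is bounded below for some $P^1$-integrable Dirac map.
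\end{cor}

\noi{\it Proof.} (a) Let $j$ be the degree in the momenta. For suitable $q_0$ and any $C$, the polynomials $t^{-j}(f+C)(q_0+q/t,tp)$ tend to a nonzero form of degree $j$ as $t\to\infty$. So $f+C$ is never $2$-admissible, and the same is true of $-f+C$. Now use Lemma~\ref{lem:cone} and Theorem~\ref{thm:crit}.

(b) Since $f$ is bounded below, it does not degenerate to $-1$. Suppose that $\varepsilon_jf(A_jx+b_j)\to(q^1)^2$, and let $d=\deg f$. The value at $x=0$ gives $\varepsilon_j|b_j|^d\to0$, and the terms of degree $d$ give $\varepsilon_j\|A_j\|^d\to0$. But then the limit is zero.

(c) A nonnegative polynomial is $1$-admissible, since all limits of positive multiples of its translates are nonnegative. \done

\ms

By (a) and (b), four is the least positive degree in the momenta which is compatible with semiboundedness. By (c), Theorem~\ref{thm:main} is false if both of its alternative hypotheses are dropped, even when the positions and momenta are integrable.

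\section{Construction of Semibounded Dirac Maps}

We now prove Proposition~\ref{prop:exist}. We induce a representation from $P^r$ by means of an operator-valued expectation, in the manner of Rieffel \cite{Ri}. The expectation is built degree by degree, each new term dominating the earlier ones. For scalar functionals this device is familiar from the theory of unbounded operator algebras \cite{Sc}. Here the estimates must be uniform over a noncompact group, and this is where admissibility enters.

\ms

\noi{\it Step 1: Inequalities on the cone.} Let $d=\deg f$ and
\[
\jj=\{0\}\cup\{j\mbox{ even}:r<j\le d\}.
\]
Then $d\in\jj$. Write $j^+$ for the successor of $j$ in $\jj$. Fix Euclidean norms on the $P_j$, and for $h=\sum h_i\in P^d$ put
\[
w_j(h)=\Big(\sum_{i\ge j}|h_i|^2\Big)^{1/2}.
\]
Thus $w_j=w_0$ for $j\le0$, and $w_j=0$ for $j>d$. We also set $w_{d^+}=0$.

For each $j>r$ choose a ball $B_j$ of positive radius in the dual of $P_j$. For even $j$, center it at integration over the unit sphere, and take it so small that $\lambda(h)\ge c_j|h|$, with $c_j>0$, for all $\lambda\in B_j$ and all nonnegative $h\in P_j$. Let $B_0$ consist of the identity functional on $P_0=\R$.

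We use the \L ojasiewicz inequality \cite[Cor.~2.6.7]{BCR}: if $a,b$ are continuous semialgebraic functions on a compact semialgebraic set, and $a$ vanishes wherever $b$ does, then $|a|\le C|b|^\theta$ for some $C$ and some $\theta>0$.

The cone $\Sigma_r(f)$ is semialgebraic. If $h\in\Sigma_r(f)$, $j\in\jj$ and $w_{j^+}(h)=0$, then admissibility gives $w_{j+1}(h)=0$ and $h_j\ge0$. Apply the inequality on $\Sigma_r(f)\cap\{w_0=1\}$ to $w_{j+1}$, and to the distance from $h_j$ to the nonnegative forms. By homogeneity there are $c,C,\theta>0$ such that, on $\Sigma_r(f)$,
\begin{equation}\label{eq:loj}
w_{j+1}\le Cw_0^{1-\theta}w_{j^+}^\theta,\qquad
\lambda(h_j)\ge c\,w_j-Cw_0^{1-\theta}w_{j^+}^\theta
\end{equation}
for all $j\in\jj$ and $\lambda\in B_j$. Decreasing $\theta$, we may take it to be a negative power of $2$.

\ms

\noi{\it Step 2: The enveloping algebra.} Let $\uu$ be the complex $*$-algebra generated by self-adjoint symbols $\hat h$, linear in $h\in P$, subject to (Q1) and (Q2). Let $A$ be the subalgebra generated by $P^r$. Give $\hat h$ weight $0$ if $h\in P^r$, and weight $\deg h$ otherwise. Let $\uu_J$ be the span of the products of total weight at most $J$.

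Let $S=\bigoplus_kS_k$ be the complex symmetric algebra on $\bigoplus_{j>r}P_j$, where $P_j$ has weight $j$. Each $S_k$ is finite-dimensional. Let $\iota:S\to\uu$ be symmetrization. The Poincar\'e--Birkhoff--Witt theorem shows that $\uu$ is a free right $A$-module on $\iota(S)$, and that
\[
\uu_J/\uu_{J-1}=S_J\otimes A.
\]
Since the Poisson bracket lowers total degree by two, $S$ is a commutative subalgebra of the associated graded algebra.

We regard $S$ as an algebra of polynomial functions on $\prod_{j>r}B_j$. Let $\nu$ be the product of the normalized Lebesgue measures on these balls, and put $\varphi(\xi)=\int\xi\,d\nu$. The form $\varphi(|\xi|^2)$ is positive definite on $S$.

Let $G$ be the simply connected group with Lie algebra $P^r$, and $Z=\exp(\R 1)$. It acts on $P$ through $\Gamma_r$. Hence it acts on $\uu$, and on $S$ via $P_j=P^j/P^{j-1}$. Let $V$ be the space of smooth functions on $G$ which are compactly supported modulo $Z$ and satisfy $\psi(g\exp(t1))=e^{-it}\psi(g)$. Integrals will be taken over the unimodular group $G/Z$. Left translation is a unitary representation $\pi$ on $V$, and $\rho(\hat h)=-i\,d\pi(h)$ defines a $*$-representation of $A$.

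Let $Y^\alpha$ run over the words in a basis of left invariant vector fields. These fields are skew-symmetric on $V$ and commute with $\pi$. For $\mu\in V\otimes S_k$ write $|\mu|_s^2=\sum_{|\alpha|\le s}|Y^\alpha\mu|^2$, a function on $G/Z$.

\ms

\noi{\it Step 3: Expectations.} An \emph{expectation} on $\uu$, or on $\uu_J$, is a linear map $\Theta$ into the differential operators on $V$ such that, for $g\in G$ and $a\in A$,
\[
\Theta(gu)=\pi(g)\Theta(u)\pi(g)^{-1},\qquad\Theta(ua)=\Theta(u)\rho(a),\qquad\Theta(u^*)=\Theta(u)^* .
\]
Differentiating the first identity and using the second gives $\Theta(au)=\rho(a)\Theta(u)$.

Every expectation on $\uu_J$ extends to $\uu$. Indeed, maps satisfying the first two identities correspond bijectively to right $A$-linear maps $F$ with values in $A$, by
\[
(\Theta(u)\psi)(g)=\big(\rho(F(g^{-1}u))\,\pi(g)^{-1}\psi\big)(e).
\]
Such an $F$ extends, because $\uu_J$ is a direct summand of the right $A$-module $\uu$. To obtain the third identity, replace the extension by $\frac12(\Theta(u)+\Theta(u^*)^*)$.

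For even $J$, given $K_J>0$ and an integer $s_J\ge0$, define an expectation $\Theta_J$ on $\uu_J$ which vanishes on $\uu_{J-1}$ by
\begin{equation}\label{eq:theta}
\Theta_J(\xi\otimes a)=K_J\sum_{|\alpha|\le s_J}(Y^\alpha)^*\,\varphi(g^{-1}\xi)\,Y^\alpha\rho(a)\qquad(\xi\in S_J,\ a\in A).
\end{equation}
Here $\varphi(g^{-1}\xi)$ acts by multiplication, as a function of $g$. Extend $\Theta_J$ to $\uu$. We take $K_0=1$, $s_0=0$, and $\Theta_J=0$ for odd $J$. The sum $\Theta=\sum_J\Theta_J$ is finite on each element, and equals $\rho$ on $A$.

On $M=\uu\otimes_AV$ define the Hermitian form
\[
(u\otimes\psi,u'\otimes\psi')=\la\psi,\Theta(u^*u')\psi'\ra .
\]
It is nonzero, as $(1\otimes\psi,1\otimes\psi)=\|\psi\|^2$. We shall choose the $K_J$ and $s_J$ so that
\begin{equation}\label{eq:goal}
(m,m)\ge0\quad\mbox{and}\quad(m,\hat fm)\ge0\qquad\mbox{for all }m\in M.
\end{equation}

This will suffice. Let $D$ be $M$ modulo null vectors, and let $\q(h)$ be left multiplication by $\hat h$. Then $\q$ is a Dirac map with $\q(f)\ge0$. The group $G$ acts on $D$ by the isometries $u\otimes\psi\mapsto gu\otimes\pi(g)\psi$, which implement its action on $P$. For $h\in P^r$ the orbits of $\exp(th)$ are differentiable in norm, and the derivative at $t=0$ is
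\[
i\big([\hat h,u]\otimes\psi+u\otimes\rho(\hat h)\psi\big)=i\hat hu\otimes\psi .
\]
The generator of a unitary group is e.s.a.\ on any dense invariant subspace of its domain \cite[Thm.~VIII.10]{RS}. So $\q$ is $P^r$-integrable.

\ms

\noi{\it Step 4: Estimates.} For $\mu\in V\otimes S_k$, write $g\,\iota(\mu(g))=\sum_i\psi_i(g)u_i$ with $u_i\in\uu_k$ and $\psi_i\in V$. Set $m(\mu)=\sum_iu_i\otimes\psi_i$. This map intertwines left translation of $\mu$ with the action of $G$ on $M$. Modulo $\uu_{k-1}\otimes_AV$, the element $m(\mu)$ is the function $g\mapsto g\mu(g)$ in $V\otimes S_k$. By induction on $k$, every $m\in M$ is therefore a finite sum $\sum_km(\mu_k)$ with $\mu_k\in V\otimes S_k$.

Let $\beta_J(\mu_k,h,\mu_l)$ be the contribution of $\Theta_J$ to $(m(\mu_k),\hat h\,m(\mu_l))$. Then $(m,\hat fm)$ is the sum of the \emph{terms}
\[
\beta_J(\mu_k,f,\mu_k)\qquad\mbox{and}\qquad2\,{\rm Re}\,\beta_J(\mu_k,f,\mu_l)\quad(l<k).
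\]
From now on $w_j$ denotes the function $g\mapsto w_j(g^{-1}f)$. Since $g^{-1}f\in\Sigma_r(f)$, the inequalities (\ref{eq:loj}) apply to it.

We use the following observation twice. Suppose that $\beta(\mu,h,\mu')$ is $G$-invariant, and is the integral of a sesquilinear differential expression in $\mu,\mu'$ which depends linearly on $h\in P^d$. If it vanishes for all $h$ of degree less than $j$, then for some $C,s$,
\begin{equation}\label{eq:inv}
|\beta(\mu,f,\mu')|\le C\int w_j\,|\mu|_s\,|\mu'| .
\end{equation}
To see this, integrate by parts to write $\beta=\int\la L(h)\mu,\mu'\ra$. The differential operator $L(h)$ is unique. So it vanishes for $\deg h<j$, and invariance gives
\[
(L(f)\mu)(g)=\big(L(g^{-1}f)\,\pi(g)^{-1}\mu\big)(e).
\]
This implies (\ref{eq:inv}).

First, $\beta_J(\mu_k,h,\mu_l)=0$ when $k+l+\deg h<J$. Hence
\begin{equation}\label{eq:err}
|\beta_J(\mu_k,f,\mu_l)|\le C\int w_{J-k-l}\,|\mu_k|_s\,|\mu_l| .
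\end{equation}

Second, consider a \emph{principal term}, meaning one with $l=k$ and $J=2k+j$ for some $j\in\jj$. Put $\xi_\alpha=g^{-1}Y^\alpha(g\mu_k)$. For $h\in P^j$, formula (\ref{eq:theta}) gives exactly
\[
\beta_J(\mu_k,h,\mu_k)=K_J\sum_{|\alpha|\le s_J}\int\varphi\big(|\xi_\alpha|^2\,(g^{-1}h)_j\big).
\]
The right side makes sense for all $h\in P^d$ and is invariant. After polarizing, (\ref{eq:inv}) bounds the difference of the two sides at $h=f$, with the weight $w_{j+1}$.

Now $\xi_\alpha$ is $Y^\alpha\mu_k$ plus lower derivatives of $\mu_k$ with constant matrix coefficients. So $\sum_\alpha\varphi(|\xi_\alpha|^2)$ is comparable to $|\mu_k|_{s_J}^2$, uniformly on $G$. By (\ref{eq:loj}) we conclude that
\begin{equation}\label{eq:principal}
\beta_J(\mu_k,f,\mu_k)\ge c'K_J\int w_j|\mu_k|_{s_J}^2-C\int w_0^{1-\theta}w_{j^+}^\theta|\mu_k|_s^2 .
\end{equation}
Here $c'>0$ does not depend on $K_J$. We call the first summand the \emph{gain} of the term. For $j=d$ the second summand is zero.

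Finally, we need an interpolation inequality. For $0\le j\le d$, $s\ge0$ and $\varepsilon>0$, there are $C,s'$ such that
\begin{equation}\label{eq:interp}
\int w_0^{1-\theta}w_j^\theta|\mu|_s^2\le\varepsilon\int w_0|\mu|^2+C\int w_j|\mu|_{s'}^2 .
\end{equation}
Indeed, $w_j$ is the norm of the nonzero vector $g^{-1}f$ in the $G$-module $P^d/P^{j-1}$. So it is smooth and $|Y^\alpha w_j|\le C_\alpha w_j$. Denote the left side of (\ref{eq:interp}) by $I(\theta,s)$. Integration by parts and the Cauchy--Schwarz inequality give
\[
I(\theta,s)\le C\int w_0^{1-\theta}w_j^\theta|\mu|\,|\mu|_{2s}\le C\,I(0,0)^{1/2}I(2\theta,2s)^{1/2}.
\]
Apply Young's inequality and iterate until the exponent reaches $1$.

\ms

\noi{\it Step 5: Choice of the constants.} Consider the term with indices $J$ and $l\le k$. If $J\ge2k+d$, then by (\ref{eq:err}) it either vanishes or is principal with $j=d$. In the latter case it is at least its gain.

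Otherwise let $j$ be the least element of $\jj$ with $2k+j>J$. Call $2k+j$ the \emph{level} of the term. Subtract the gain if the term is principal. What remains is at least
\begin{equation}\label{eq:rest}
-C\int w_0^{1-\theta}w_j^\theta\big(|\mu_k|_s|\mu_l|+|\mu_k|_s^2\big).
\end{equation}
For a principal term this is (\ref{eq:principal}). For any other term with $j=0$, it follows at once from (\ref{eq:err}). In the remaining case $j=i^+$ and $J\ge2k+i$. As the term is not principal, $J-k-l\ge i+1$, so (\ref{eq:err}) and (\ref{eq:loj}) give (\ref{eq:rest}).

By Young's inequality, $w_j\le w_0$ and (\ref{eq:interp}), for any $\varepsilon>0$ the quantity (\ref{eq:rest}) is at least
\begin{equation}\label{eq:final}
-\varepsilon\int w_0\big(|\mu_k|^2+|\mu_l|^2\big)-C'\int w_j|\mu_k|_{s'}^2 .
\end{equation}
The constants $C',s'$ depend only on $f$, $\varepsilon$, the indices, and $\Theta_J$.

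The gain at $J=0$ is $c_0\int w_0|\mu_0|^2$ for some $c_0>0$. Let $L>0$ be even, and suppose that $\Theta_J$ has been chosen for $J<L$. Only finitely many terms have level $L$, and all of them have $J<L$. Choose $\varepsilon$ so small that their first summands in (\ref{eq:final}) add up to at least
\[
-2^{-L}c_0\sum_l\int w_0|\mu_l|^2.
\]
Next choose $s_L$ larger than all their orders $s'$. Then choose $K_L$ so large that, for each $k$ and $j\in\jj$ with $2k+j=L$, the gain in (\ref{eq:principal}) covers all the corresponding second summands in (\ref{eq:final}), with $c_0\int w_j|\mu_k|^2$ to spare. This defines $\Theta_L$.

Adding all the terms, and keeping only the surpluses with $j=0$, we find
\[
(m,\hat fm)\ge c_0\Big(1-\sum_{L=2,4,\ldots}2^{-L}\Big)\sum_k\int w_0|\mu_k|^2\ge0 .
\]
The same estimates apply to the polynomial $1$, with $d=0$ and $\jj=\{0\}$. At each stage they only require $s_L$, and then $K_L$, to be large. So we can meet the requirements for $f$ and for $1$ together. This proves (\ref{eq:goal}), and with it Proposition~\ref{prop:exist}. \done

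\section{The Analytic Vector Axiom}

Reeh \cite{Re} observed that an Aharonov--Bohm flux yields nonintegrable representations of the canonical commutation relations. We place such a flux in phase space.

\begin{thm}\label{thm:ab}
There is a Dirac map on $C^\infty(\R^{2n})$ satisfying {\rm (Q3)} and {\rm (Q4)}. Thus {\rm (Q5)} cannot be removed from the Strong No-Go Theorem.
\end{thm}

\noi{\it Proof.} Let $W$ be the union of the $n$ subspaces $q^i=p_i=0$, and let $\chi_i$ be the polar angle in the $(q^i,p_i)$-plane. Fix a real $\alpha$ which is not an integer. On $D=C_c^\infty(\R^{2n}\setminus W)\subset L^2(\R^{2n})$ set
\[
\q(f)=-iX_f-\vartheta(X_f)+f,\qquad\vartheta=\sum_i(p_i\,dq^i+\alpha\,d\chi_i).
\]
For $\alpha=0$ this is Van Hove's prequantization. In general it is locally conjugate to that by $\exp(i\alpha\sum\chi_i)$, so $\q$ is a Dirac map.

For (Q3) we use the Povzner--Nelson argument, cf.\ \cite[\S2.6]{AM}. Let $X_f$ be complete. Since $W$ has codimension two, the points whose orbits meet $W$ form a null set. Hence
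\[
(U_t\psi)(x)=\exp\Big(i\int_0^t\big(f-\vartheta(X_f)\big)(\phi_s^fx)\,ds\Big)\,\psi(\phi_t^fx)
\]
defines a unitary group. The set $\Omega$ of points whose orbits avoid $W$ for $|t|\le1$ is open and has full measure. For $\psi\in C_c^\infty(\Omega)$ and $|t|\le1$, the vector $U_t\psi$ lies in $D$ and has derivative $i\q(f)U_t\psi$.

If $\q(f)^*\eta=\pm i\eta$, it follows that $\la\eta,U_t\psi\ra=e^{\pm t}\la\eta,\psi\ra$. Therefore $|\la\eta,\psi\ra|\le e^{-1}\|\eta\|\,\|\psi\|$ for a dense set of $\psi$, and $\eta=0$. So $\q(f)$ is e.s.a., and the same differential equation shows that it generates $U_t$.

For (Q4), note that the groups generated by $\q(q^i)$ and $\q(p_i)$ act by translations times phases. Up to a constant factor, their group commutator is multiplication by $\exp(\pm i\alpha\oint d\chi_i)$. The integral is taken around an axis-parallel rectangle of fixed size with one corner at $(q^i,p_i)$. This function equals $e^{\pm2\pi i\alpha}\ne1$ when $(q^i,p_i)$ lies in a certain rectangle with a corner at the origin, and equals $1$ outside it.

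As the two group parameters vary, every such rectangle occurs, in all four quadrants. Their indicator functions, for $i=1,\ldots,n$, generate the von Neumann algebra $L^\infty(\R^{2n})$. A bounded operator commuting with all $2n$ groups is therefore a multiplication operator. It is also translation invariant, so it is a scalar. \done

\section{Discussion}

Irreducibility enters the Strong No-Go Theorem only through one of its consequences: together with (Q5), it makes the oscillator semibounded and supplies a semianalytic vector. These two properties are already incompatible with Dirac's rule. On the other hand, neither semiboundedness nor irreducibility is an obstruction without some regularity, by Corollary~\ref{cor:ex}(c) and Theorem~\ref{thm:ab}. All of these results hold for every $n$.

Theorem~\ref{thm:crit} settles the question of semiboundedness for $P^2$-integrable Dirac maps. We do not claim that the maps constructed in \S5 satisfy (Q3) for observables of degree greater than $r$. We do not know whether a quartic such as $(q^1)^4$ can remain positive when nonlinear polynomial flows are also required to be implemented. Nor do we know whether (Q3) alone could replace the hypotheses (a) and (b) of Theorem~\ref{thm:main}.

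\end{document}
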